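\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\begin{center}
{\LARGE Harmonics of Ratio 2 without a Discrete Cascade,\\
and a Grid-Free Estimator of the Scaling Ratio\\
of Turbulent Dissipation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The evidence for a discrete cascade in three-dimensional turbulence is a series
of peaks, spaced by $1/\ln 2$, in the log-frequency spectrum of the moments of
the energy dissipation. We calculate this spectrum. For any stationary field
with a finite range of dependence and sufficient moments, and any order
$q\ge2$, it splits in long samples into two parts. One decays at least as the
inverse fourth power of the log-frequency. The other does not decay, is created
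by the grid of boxes, and contains only rational scale ratios. We prove that the
ratio 2 is the strongest of these for two fields that have no preferred ratio:
uncorrelated bursts and the weakly intermittent continuous log-normal cascade.
For the bursts, the grid spectrum is a smoothed copy of
$|\zeta(3/2+2\pi if)|^2$, where $\zeta$ is Riemann's function. Harmonics of
$1/\ln2$ therefore do not establish a discrete cascade. We then introduce an
averaging procedure that uses no grid. For a model of cascades born and dying at
random scales, we prove that it recovers any ratio $\gamma>1$ with an explicit
error bound, and that it detects nothing when the hierarchy is absent. The work
is theoretical and no data are analyzed.
\end{abstract}

\section{Introduction}

In the cascade of Richardson and Kolmogorov, eddies of size $\ell$ feed eddies
of size $\ell/\gamma$ \cite{Frisch}. The ratio $\gamma$ is usually a matter of
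bookkeeping, and multifractal scaling is reproduced just as well by continuous
cascades that contain no such number \cite{BM,MB}. Novikov noticed that a ratio
with physical meaning would leave a trace \cite{Novikov}. Power laws would be
modulated periodically in $\ln\ell$, at the log-frequency $f=1/\ln\gamma$ and
its harmonics. This is the signature of discrete scale invariance
\cite{Smith,Sornette}.

Zhou and Sornette \cite{ZS} proposed that discrete cascades start and stop at
random scales. The modulation would then have a random phase and would disappear
from ordinary averages. They rephased short samples of a wind-tunnel record
before averaging them, and found five peaks close to $f=n/\ln2$ in the moments
of the dissipation. With Pisarenko \cite{ZSP}, they later averaged the
periodograms of the third moment directly, reported more than twenty harmonics,
and obtained $\gamma=2.008\pm0.006$. To our knowledge this is still the
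strongest evidence for a preferred ratio in three-dimensional turbulence, and
the spectrum on which it rests has never been calculated.

Several results in other settings suggest that such a calculation is needed.
Data processing can create log-periodicity \cite{Huang}. Box moments of a
piecewise uniform measure oscillate, with extrema at box sizes proportional to
$1/n$ \cite{ZS09}. The closest precedent for our mechanism is due to Burdzy,
Nualart and Swanson \cite{BNS,NS}. They showed that the correlation between the
cubic variations of a fractional Brownian motion on two partitions depends on
whether the ratio of the meshes is rational. In number theory, the correlation
of two dilated sawtooth functions has local maxima at rational ratios and is
related to $|\zeta|^2$ \cite{BBLS}.

This paper derives the spectrum, shows that scale-free fields produce the ratio
2, and gives a method that provably measures $\gamma$ in a model of the scenario
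of Ref.~\cite{ZS}. Section 2 separates the contribution of the grid from that of
the flow, reviews the existing methods in this light, and describes the new
procedure. Section 3 applies the old and new statistics to three model fields
and discusses statistical significance. Appendix A proves the general
decomposition. Appendix B computes the grid spectrum of the scale-free fields.
Appendix C treats the intermittent cascades.

\section{Averaging of undulations produced by a box grid}

\subsection{Effect of the grid on the moments}

The moment of order $q$ at scale $\ell$ is obtained by cutting a sample into
boxes of size $\ell$, raising the dissipation in each box to the power $q$, and
summing. All the grids start from the same origin. A burst at distance $x$ from
this origin is cut in two when $\ell=x,x/2,x/3,\dots$, and each cut lowers the
moment. The burst thus leaves notches at $\ln\ell=\ln x-\ln j$. Their spacings
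are logarithms of rational numbers and are the same in every sample, while
$\ln x$ acts as a random phase. A method designed to find undulations with
random phases will find these.

To make this precise, let $\epsilon(x)\ge0$ be the dissipation rate and let
$q\ge2$. We make one assumption.

\medskip\noindent
{\bf (S)} The field $\epsilon$ is measurable and stationary, with
$0<\av{\epsilon^{2q}}<\infty$. Its values on two sets more than a distance $T$
apart are independent.
\medskip

Define
\begin{equation}
E_\ell(x)=\int_{x-\ell/2}^{x+\ell/2}\epsilon,\qquad
\mu(\ell)=\av{E_\ell^q},\qquad
g(x,\ell)=\frac{E_\ell(x)^q}{\mu(\ell)}-1 .
\end{equation}
The boxes are centered at $x_j=(j+\frac12)\ell$, $j\in\mathbb Z$. A sample of
length of order $L$ is selected by a taper $w(x/L)$, where $w\ge0$ is smooth,
even and compactly supported, with $w(0)=1$. The box moment is
$M_q(\ell)=\sum_jw(x_j/L)E_\ell(x_j)^q$. We study
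\begin{equation}
Y(\ell)=\ell\sum_jw(x_j/L)\,g(x_j,\ell),\qquad
\bar Y(\ell)=\int w(x/L)\,g(x,\ell)\,dx .
\end{equation}
Apart from the factor $\ell\sum_jw(x_j/L)\sim L\int w$, the quantity $Y$ is
$M_q/\av{M_q}-1$, the linearized residual of $\ln M_q$. The quantity $\bar Y$ is
its counterpart for a sliding box.

Put $u=\ln\ell$ and $\omega=2\pi f$. Select a range of scales by a compactly
supported window $\chi(u)\ge0$ of class $C^2$. The mean periodogram is
\begin{equation}
P(\omega)=\av{\Big|\int\chi(u)e^{-i\omega u}Y(e^u)\,du\Big|^2},
\end{equation}
and $\bar P$ is defined in the same way from $\bar Y$. We also need the
cross-spectrum
\[
F_{\ell\ell'}(k)=\int\av{g(x,\ell)g(0,\ell')}e^{-ikx}dx .
\]
Lengths are measured in units of a typical box size. Constants $C$ may depend on
the field, $q$, $w$ and $\chi$, but not on $L$ or $\omega$.

\medskip\noindent
{\bf Result 1.} {\it Assume (S) and let $\Omega_L/L\to0$. As $L\to\infty$,
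uniformly for $|\omega|\le\Omega_L$,
\begin{equation}
P(\omega)=\bar P(\omega)+\Pi(\omega)+o(1),\qquad
\bar P(\omega)\le\frac{CL}{1+\omega^4},\qquad
\Pi(\omega)=\sum_{\rho}W(\rho)\,\rho^{-i\omega}.
\label{main}
\end{equation}
The sum runs over the positive rational numbers. For $\rho=a/b$ in lowest terms,
\begin{equation}
W(a/b)=4\pi\sum_{d\ge1}(-1)^{d(a+b)}\int_0^\infty\frac{dk}{k^2}\,
\chi(\ln\ell)\chi(\ln\ell')\,\mathrm{Re}\,F_{\ell\ell'}(k),
\label{W}
\end{equation}
where $\ell=2\pi da/k$ and $\ell'=2\pi db/k$. These weights satisfy
$W(a/b)=W(b/a)$ and $|W(a/b)|\le C(ab)^{-3/2}$.}
\medskip

The proof is in Appendix A. It also covers a sample that lies on one side of the
origin: if the law of $\epsilon$ is invariant under reflection, the periodogram
is then $P/2+O(\omega^{-2})$.

Peaks with spacing $1/\ln\gamma$ are measured by the amplitude
\begin{equation}
H(\gamma)=\lim\frac1\Omega\int_\Omega^{2\Omega}P(\omega)\cos(\omega\ln\gamma)\,d\omega .
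\end{equation}
Take the limit in the band $L^{1/4}\ll\Omega\ll L$, where $\bar P$ is negligible.
Since $\sum|W|<\infty$, Result 1 gives
\begin{equation}
H(\gamma)=W(\gamma)\ \ \mbox{for rational }\gamma,\qquad
H(\gamma)=0\ \ \mbox{otherwise}.
\label{echo}
\end{equation}
In this band the flow sets only the weights. The list of possible ratios is
fixed by the grid, and a cascade with an irrational ratio gives no signal at
that ratio.

In practice, only finitely many box sizes are used. Consider a ladder with $r$
sizes per octave, $\ell_j=e^{u_j}=\ell_02^{j/r}$. Put $h=(\ln2)/r$ and
\[
P^h(\omega)=\frac hL\av{\Big|\sum_j\chi(u_j)e^{-i\omega u_j}Y(\ell_j)\Big|^2}.
\]
Appendix A shows that, for $0<\omega\le\pi/h$ and $L\to\infty$,
\begin{equation}
P^h(\omega)=\bar P^h(\omega)+\sum_{k\in\mathbb Z}R_k\cos(k\omega\ln2)+o(1),
\qquad \bar P^h(\omega)\le\frac{C}{h\,\omega^4},
\label{ladder}
\end{equation}
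with coefficients $R_k$ that do not depend on $\omega$ or $L$. On a ladder, the
grid term is therefore exactly periodic in $f$, with period $1/\ln2$, for every
field satisfying (S).

\subsection{Existing methods for detecting log-periodicity}

Four methods are available, and we can now say what each of them measures.

\begin{enumerate}
\item {\it Ensemble averaging} measures $\mu(\ell)$. Suppose that
$\mu=\ell^{\tau+1}\sum_n\psi_ne^{i\omega_nu}$, with $\omega_n=2\pi n/\ln\gamma$,
over more than one period. Stationarity implies $\mu''\ge0$ (Appendix A). The
Fourier coefficients of the nonnegative periodic function $\ell^{1-\tau}\mu''$
are $(\tau+1+i\omega_n)(\tau+i\omega_n)\psi_n$, and none can exceed the zeroth in
modulus. Hence
\begin{equation}
|\psi_n|/\psi_0\le\tau(\tau+1)/\omega_n^2 .
\end{equation}
For $\gamma=2$, the inequalities $2\mu(\ell)\le\mu(2\ell)\le2^q\mu(\ell)$ give
$0\le\tau\le q-1$. At $q=3$, the relative amplitude $2|\psi_n|/\psi_0$ of the
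$n$th harmonic is thus below $0.15/n^2$. The same bound holds for the mean
conditioned on a random phase, provided that the conditioned field is
stationary. Physical harmonics of the mean moment must decay, whereas those of
$\Pi$ do not.

\item {\it Averaging of periodograms} \cite{ZSP} measures, to linear order,
$P(\omega)$ multiplied by the gain of the filter used to differentiate
$\ln M_q$. It includes the grid term.

\item {\it Canonical averaging} \cite{ZS} aligns the filtered residuals $z_j$ of
different samples on a local maximum. Take the $z_j$ centered and Gaussian, as
they become on a fixed ladder in long samples, and put $U_\pm=z_j-z_{j\pm1}$.
Gaussian integration by parts gives
\begin{equation}
\av{z_i\,\mathbf 1(U_+>0,\,U_->0)}
=\frac1{2\sqrt{2\pi}}\sum_\pm\frac{\Cov(z_i,U_\pm)}{\sqrt{\Var\,U_\pm}} .
\end{equation}
This is a discrete form of the classical description of a Gaussian process near
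a maximum \cite{Lindgren}. Keeping only the maximum nearest to the center
conditions on more of the $z_k$, and the result is again a linear combination of
the covariances $\Cov(z_i,z_k)$. Canonical averaging thus displays the
covariance between scales, whether it comes from the flow or from the grid.

\item {\it Sliding boxes} \cite{Allain,Cheng} measure $\bar P$ and remove $\Pi$.
A related control is to shift the grid of each box size $\ell$ by an independent
offset, uniform in $[0,\ell)$. The average of $Y(\ell)$ over its offset is
$\bar Y(\ell)$. For $\ell\ne\ell'$ and any $L$, the covariance of $Y(\ell)$ and
$Y(\ell')$ then equals that of $\bar Y(\ell)$ and $\bar Y(\ell')$. On a ladder,
the grid term becomes a constant.
\end{enumerate}

\subsection{A grid-free averaging procedure}
\label{procedure}

Removing the grid does not by itself give an estimate of $\gamma$. For this we
use the correlation of $X=\ln\epsilon$, a standard probe of multiplicative
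cascades \cite{Arneodo,Eggers}. Its ensemble mean loses the random phases, so we
analyze its fluctuations from sample to sample. The steps are as follows.

\begin{enumerate}
\item Cut the record into $N$ samples separated by more than $T$.

\item For $y>x$, let
\begin{equation}
\Phi_\omega(x,y)=w\Big(\frac{x+y}{2L}\Big)\,\chi\big(\ln(y-x)\big)\,(y-x)^{-i\omega},
\end{equation}
and let $\Phi_\omega=0$ for $y\le x$. In each sample, compute
\begin{equation}
Q(\omega)=-\iint X(x)X(y)\,\partial_x\partial_y\Phi_\omega\,dx\,dy .
\label{Q}
\end{equation}
Up to derivatives of the taper, this is a log-frequency transform of the
curvature of the sliding autocorrelation of $X$.

\item Compute the unbiased sample variance $\hat P_Q(\omega)$ of the $N$ values
of $Q(\omega)$. It estimates $P_Q=\av{|Q-\av Q|^2}$.

\item Transform this spectrum over a band $[\Omega,2\Omega]$, as in the cepstral
detection of echoes \cite{Bogert}:
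\begin{equation}
Z(v)=\frac1\Omega\int_\Omega^{2\Omega}\hat P_Q(\omega)e^{i\omega v}d\omega .
\end{equation}

\item Fix a smallest lag $v_0>0$ and a threshold $\theta>0$. Let $\ln\hat\gamma$
be the first $v\ge v_0$ at which $|Z(v)|\ge\theta$. If there is none, report no
hierarchy.
\end{enumerate}

\section{Log-periodicity of the dissipation in model fields}

\subsection{Three models}

All three fields below satisfy (S). Only the third has a preferred ratio.

\begin{enumerate}
\item {\it Uncorrelated bursts.} Let
$\epsilon(x)=\sum_iA_i\,\delta^{-1}\varphi((x-s_i)/\delta)$. The $s_i$ form a
Poisson process of rate $\nu$. The $A_i>0$ are independent and identically
distributed, with finite fourth moment. The pulse $\varphi\ge0$ is smooth, has
compact support and has unit mass. We take $q=2$ and small $\delta$. The
intermittency may be arbitrarily strong.

\item {\it Continuous log-normal cascade} \cite{MB}. Let
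$\epsilon=\exp(\lambda G-\lambda^2\av{G^2}/2)$, where $G$ is a centered Gaussian
field with covariance
\begin{equation}
\av{G(x)G(0)}=\int_\eta^T\Big(1-\frac{|x|}s\Big)_+\frac{ds}s .
\end{equation}
Every interval of $\ln s$ between $\ln\eta$ and $\ln T$ has a weight equal to
its length. We take any $q\ge2$ and a small intermittency parameter $\lambda$.

\item {\it Intermittent discrete cascades.} Cascades are born at the points of a
Poisson process of rate $\nu$, and are independent and identically distributed
relative to their birth points. Each consists of a bounded number of intervals,
or eddies, lying within $T/2$ of the birth point. The sizes of these eddies have
the form $\ell_e=\ell_a\gamma^{-j}$, with $j=0,1,\dots$ The root scale $\ell_a$
and the number of generations are random, with arbitrary laws. Given the sizes
of two eddies of a cascade, the offset between them has a probability density.
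Each eddy multiplies $\epsilon$ on its interval by $e^{\pm\sigma_e}$. The
$\sigma_e>0$ are bounded, and the signs are fair and independent of each other
and of everything else.
\end{enumerate}

The third model is a precise version of the births and deaths proposed in
Ref.~\cite{ZS}. If every cascade has a single eddy, there is no hierarchy, and
the model is a continuous cascade of the type of Ref.~\cite{BM}.

\subsection{Results for the box moments}

Let $\chi_*=\chi\,\ell^2/\mu(\ell)$ for the bursts, with $\mu$ taken at
$\delta=0$, and let $\chi_*=\chi\,\ell$ for the log-normal cascade. Define
\begin{equation}
\Gamma(v)=\int\chi_*(u)\chi_*(u-v)\,du,\qquad
J_\alpha(m,m')=\int_{-\infty}^\infty
\frac{\sin^2(\pi mt)\,\sin^2(\pi m't)}{|t(1-t)|^\alpha}\,dt .
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it For the bursts, set $\alpha=2$ and let $\delta\to0$. For the
log-normal cascade, set $\alpha=3$, let $\lambda\to0$, and then let $\eta\to0$ and
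$T\to\infty$. After division by a positive factor independent of $\rho$, the
weights converge in the norm $\sum_\rho|\cdot|$ to
\begin{equation}
W_\infty(a/b)=\Gamma\Big(\ln\frac ab\Big)\sum_{d\ge1}\frac{J_\alpha(da,db)}{(d^2ab)^\alpha}.
\label{Winf}
\end{equation}
Suppose that $\Gamma$ is nonincreasing for $v\ge0$ and that
$\Gamma(\ln2)\ge\frac25\Gamma(0)>0$. Then, close enough to these limits,
\begin{equation}
H(2)>0,\qquad |H(\gamma)|<\tfrac56H(2)\quad\mbox{for every }\gamma>1,\ \gamma\ne2 .
\label{two}
\end{equation}
On a ladder with two sizes one octave apart inside the window, and again close
enough to the limits, the grid term of (\ref{ladder}) reaches its maximum at
every $f=n/\ln2$ and nowhere else.}
\medskip

The proof is in Appendix B. The condition on the window is mild. For the
cascade, a flat $\chi$ three octaves wide, the range used in Ref.~\cite{ZSP},
gives a decreasing $\Gamma$ with $\Gamma(\ln2)/\Gamma(0)=10/21$. The order $q$
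enters only through an overall factor $[q(q-1)]^2$. The same log-frequencies
therefore appear at all orders, as reported in Ref.~\cite{ZS}.

For the bursts, everything is explicit. We find $J_2(m,m')=\pi^2\min(m,m')$, so
that
\begin{equation}
W_\infty(a/b)=\pi^2\zeta(3)\,\frac{\Gamma(\ln(a/b))}{a^2b},\qquad a\ge b .
\label{burst}
\end{equation}
For a wide window, the ratios $2$, $3$, $4$ and $3/2$ have weights $1/4$, $1/9$,
$1/16$ and $1/18$ relative to the constant background. The ratio 2 comes first
because it is the simplest fraction larger than 1.

The series $\Pi$ can be summed. We have
$\min(m,m')/(mm')^2=(mm')^{-3/2}e^{-|v|/2}$ with $v=\ln(m/m')$. Writing
$\mathcal K$ for the Fourier transform of $\Gamma(v)e^{-|v|/2}$, we obtain
\begin{equation}
\Pi(\omega)\ \propto\ \int\mathcal K(t)\,
\big|\zeta\big(\tfrac32+i(\omega-t)\big)\big|^2dt .
\end{equation}
In the Euler product of $|\zeta(\frac32+i\omega)|^2$, the prime 2 contributes
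$|1-2^{-3/2-i\omega}|^{-2}$, which peaks at every $f=n/\ln2$. The other primes
displace individual peaks and add smaller ones. They drop out when $\Pi$ is
averaged over $n$ at $f=(n+\phi)/\ln2$, because only powers of 2 survive this
average. In the limit of a wide window, (\ref{burst}) gives the mean profile
\begin{equation}
\sum_{k\in\mathbb Z}4^{-|k|}e^{2\pi ik\phi}=\frac{15}{17-8\cos2\pi\phi}.
\end{equation}
A field of independent bursts thus has an unending series of harmonics of
$1/\ln2$, with a mean peak-to-trough ratio of $25/9$.

\subsection{Results for the grid-free procedure}

For the intermittent cascades, write $\chi_e=\chi(\ln\ell_e)$. Let $w_e(x)$ be the
taper at the center of eddy $e$ when its cascade is born at $x$. Define
\begin{equation}
B_j=\nu\int dx\,\av{\sum_{\ell_e/\ell_{e'}=\gamma^j}
\sigma_e^2\sigma_{e'}^2\,\chi_e\chi_{e'}\,w_e(x)w_{e'}(x)}\ \ge0,
\label{Bj}
\end{equation}
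where the sum is over ordered pairs of eddies of one cascade. Only finitely many
$B_j$ are nonzero. We have $B_1>0$ as soon as two consecutive generations fall
inside the window and the sample with positive probability.

\medskip\noindent
{\bf Result 3.} {\it For the intermittent cascades with any ratio $\gamma>1$, and
for every fixed $L$, there is a constant $B\ge0$ such that
\begin{equation}
P_Q(\omega)=B+2\sum_{j\ge1}B_j\cos(j\omega\ln\gamma)+o(1)
\qquad\mbox{as }\omega\to\infty .
\label{PQ}
\end{equation}}

The proof is in Appendix C. If $B_1>0$, the oscillating term peaks exactly at the
harmonics $f=n/\ln\gamma$ of the true ratio. The root scale cancels from the
phase, so no rephasing is needed. If every cascade has a single eddy, the
spectrum tends to a constant. For an irrational $\gamma$, the two statistics
give opposite answers on the same field: the box amplitude (\ref{echo}) vanishes
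at $\gamma$, while the corresponding amplitude of $P_Q$ is $B_1$.

\subsection{Statistical significance}

Let $B_*=B+2\sum_{j\ge1}B_j$. Appendix C gives the following guarantee for the
procedure of Section \ref{procedure}.

\medskip\noindent
{\bf Result 4.} {\it Suppose that $0<\theta<B_1$ and $0<v_0<\ln\gamma$. There are
constants $C$ and $\Omega_0$, depending on the model, $L$, $w$, $\chi$, $\theta$
and $v_0$, such that for all $\Omega\ge\Omega_0$ and $N\ge2$,
\begin{equation}
0\le\ln\gamma-\ln\hat\gamma\le\frac{4B_*}{\theta\,\Omega}
\qquad\mbox{with probability at least }1-\frac CN .
\end{equation}
If instead every cascade has a single eddy, then for any $\theta,v_0>0$ the
probability of reporting a hierarchy is at most $C/N$ for $\Omega\ge\Omega_0$.}
\medskip

The significance tests of Ref.~\cite{ZS} address a different question. There,
the residual of the moment was replaced by fractional Gaussian noise in
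$\ln\ell$, and no harmonics appeared. Such noise has never passed through a
grid, so it has no excess covariance at lag $\ln2$. Rejecting it shows that the
residuals are correlated across an octave. By Result 2, this is also true of
fields with no hierarchy. A valid surrogate must be a field $\epsilon(x)$
processed by the same boxes as the data.

We have not proved that the peaks in the wind-tunnel data are entirely due to
the grid. Results 1 and 2 are asymptotic in $L/\ell$, concern the linearized
residual, and assume a smooth taper. The published samples have sharp ends and
contain only about 4 to 35 boxes. Our result for the log-normal cascade is also
limited to weak intermittency.

One feature of the data does point independently to the partition.
Ref.~\cite{ZS} finds the same log-frequencies at $q=1$. For a complete partition
the normalized first moment is identically 1, so any signal at this order must
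come from the way the boxes cover the sample. We have not modeled that edge
effect.

Results 3 and 4 assume eddies with sharp edges and symmetric logarithmic
multipliers. In real data, viscosity and the resolution of the probe will limit
the usable values of $\Omega$.

\section{Conclusions}

We have calculated the log-frequency spectrum of the box moments of a stationary
dissipation field. In a broad band it is an arithmetic series generated by the
grid. For two fields without any preferred scale ratio, the strongest
modulation of this series has spacing $1/\ln2$, and on an octave ladder its
maxima fall exactly on the harmonics. The number and regularity of such
harmonics are therefore not sufficient evidence for a cascade of ratio 2.

Whether turbulence has a preferred ratio remains open, but the question can now
be tested. Recomputing the published spectra with sliding boxes, or with an
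independent origin for each box size, would show how much of the signal belongs
to the flow. The grid-free procedure then gives an estimate of $\gamma$ that is
consistent for the intermittent cascades studied here and does not favor the
value 2.

\section*{Appendix A: Separation of the grid spectrum}

Let $[\ell_-,\ell_+]$ contain the scales in the window, and take $L\ge1$. By the
H\"older and Minkowski inequalities, $g$ is Lipschitz in $(x,\ell)$ in mean
square, and
\[
\partial_xg=qE_\ell^{q-1}\,[\epsilon(x+\ell/2)-\epsilon(x-\ell/2)]/\mu
\]
has bounded variance. The covariances of $g$ and of $\partial_xg$ vanish at
separations larger than $T+\ell_+$. Since $k^2F$ is the cross-spectrum of
$\partial_xg$, the function $F$ is continuous in $(\ell,\ell',k)$ and satisfies
\begin{equation}
|F_{\ell\ell'}(k)|\le C/(1+k^2).
\label{Fbound}
\end{equation}

{\it The sliding part.} The operator $\partial_\ell^2-\frac14\partial_x^2$ is
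minus the mixed derivative with respect to the two ends of the box. Hence, in
the sense of distributions,
\begin{equation}
\big(\partial_\ell^2-\tfrac14\partial_x^2\big)E_\ell^q
=q(q-1)E_\ell^{q-2}\,\epsilon(x+\ell/2)\,\epsilon(x-\ell/2).
\label{wave}
\end{equation}
The right side is nonnegative and has a bounded second moment. Taking its mean
shows that $\mu''$ is nonnegative and bounded.

Integrate (\ref{wave}) against $w(x/L)$ and move $\partial_x^2$ onto the taper.
Then $\bar Y$ and its first two derivatives in $u$ are integrals, over a length
$O(L)$, of centered fields with bounded variance and finite range. Their
root-mean-square values are at most $C\sqrt L$. Two integrations by parts in $u$
give $\bar P\le CL/(1+\omega^4)$.

{\it The grid part.} Let $\hat w(p)=\int w(y)e^{-ipy}dy$, which is real, even and
rapidly decreasing. Poisson summation gives
\[
K_\ell(k)\equiv\ell\sum_jw(x_j/L)e^{ikx_j}
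=\sum_{m\in\mathbb Z}(-1)^mL\,\hat w\big(L(2\pi m/\ell-k)\big).
\]
For every $L$ we therefore have
\begin{equation}
\av{Y(\ell)Y(\ell')}=\int\frac{dk}{2\pi}F_{\ell\ell'}(k)K_\ell(k)K_{\ell'}(k).
\label{cov}
\end{equation}
Insert this in $P$ and expand in the indices $(m,m')$ of the two kernels. The
term $(0,0)$ is $\bar P$.

For $m\ne0$, replace $u$ by the variable $p$ defined by
$\kappa=2\pi me^{-u}=k+p/L$. Then $L\,du=dp/|\kappa|$. Define $p'$ and $\kappa'$
in the same way. The terms with $mm'\ne0$ add up to
\begin{equation}
\int\frac{dk}{2\pi}\iint dp\,dp'\,\hat w(p)\hat w(p')
\sum_{m,m'}(-1)^{m+m'}\frac{\chi(u)\chi(u')}{|\kappa\kappa'|}\,
e^{-i\omega(u-u')}F_{\ell\ell'}(k),
\label{gridsum}
\end{equation}
where $m$ has the sign of $\kappa$ and $m'$ has the sign of $\kappa'$.

At most $|\kappa|\ell_+/2\pi$ values of $m$ contribute, so
$\sum_m\chi(u)/|\kappa|\le C$, and likewise for $m'$. By (\ref{Fbound}), the
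integrand is bounded by $C|\hat w(p)\hat w(p')|/(1+k^2)$, whatever $L$ and
$\omega$.

Fix $k\ne0$, $p$ and $p'$. As $L\to\infty$, both $\kappa$ and $\kappa'$ tend to
$k$, and the number of terms stays bounded. Moreover
\[
e^{-i\omega(u-u')}=(m/m')^{-i\omega}(\kappa/\kappa')^{i\omega},
\]
and the last factor tends to 1 uniformly for $|\omega|\le\Omega_L$. Dominated
convergence therefore applies uniformly in $\omega$. We use $\int\hat w=2\pi$
and $F(-k)=\overline{F(k)}$, and write $(|m|,|m'|)=(da,db)$. The limit of
(\ref{gridsum}) is then $\Pi(\omega)$, with the weights (\ref{W}).

The symmetry of $W$ follows from $F_{\ell'\ell}=\overline{F_{\ell\ell'}}$. In
(\ref{W}), the window forces $k$ to be comparable to both $da$ and $db$. The $d$th
term is thus at most $C(d^2ab)^{-3/2}$ by (\ref{Fbound}), which gives the bound
on $W$.

It remains to treat $m=0$, $m'\ne0$, and the symmetric case. Here
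$|\kappa'|\ge2\pi/\ell_+$. With $p=Lk$, the total of these terms is at most
\[
C\iint_{|p+p'|\ge2\pi L/\ell_+}|\hat w(p)\hat w(p')|\,dp\,dp' ,
\]
which tends to zero. This proves Result 1.

{\it One-sided samples.} Split $Y$ into the sums over $j\ge0$ and $j<0$. If the
law of $\epsilon$ is invariant under reflection, the two halves have the same
periodogram. They are correlated only through a bounded number of boxes near the
origin. The contribution of each such box is Lipschitz in $u$ in mean square, so
its transform is $O(1/\omega)$. The cross term is therefore $O(\omega^{-2})$.

{\it Ladders.} Fix $\ell$ and $\ell'$, and put $\kappa=2\pi m/\ell$ and
$\kappa'=2\pi m'/\ell'$. The term $(m,m')$ of (\ref{cov}), divided by $L$, is
\[
(-1)^{m+m'}\int\frac{dp}{2\pi}F_{\ell\ell'}(\kappa+p/L)\,
\hat w(p)\,\hat w\big(p+L(\kappa-\kappa')\big).
\]
It tends to $(-1)^{m+m'}F_{\ell\ell'}(\kappa)\int w^2$ if $\kappa=\kappa'$, and to
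zero otherwise. The limit may be taken under the sums, because
$\sum_{m'}|\hat w(p+L(\kappa-\kappa'))|$ and $\sum_m|F(\kappa+p/L)|$ are uniformly
bounded. Thus $L^{-1}\av{Y(\ell)Y(\ell')-\bar Y(\ell)\bar Y(\ell')}$ tends to
\begin{equation}
R(\ell,\ell')=2\Big(\int w^2\Big)\sum_{m/\ell=m'/\ell'>0}(-1)^{m+m'}\,
\mathrm{Re}\,F_{\ell\ell'}(2\pi m/\ell).
\label{R}
\end{equation}
The sum is empty unless $\ell'/\ell$ is rational, and $2^{j/r}$ is rational only
when $r$ divides $j$. This gives the first part of (\ref{ladder}), with
\[
R_k=h\sum_j\chi(u_j)\chi(u_{j+kr})R(\ell_j,\ell_{j+kr}).
\]

Finally, $\chi\bar Y$ has $O(1/h)$ nonzero second differences on the ladder, each
of root-mean-square size $O(h^2\sqrt L)$. Two summations by parts, together with
$|\sin(\omega h/2)|\ge\omega h/\pi$, give $\bar P^h\le C/(h\omega^4)$.

\section*{Appendix B: Grid spectrum of two fields with no preferred ratio}

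Equations (\ref{W}) and (\ref{R}) involve $F_{\ell\ell'}(k)$ only at points where
$k=2\pi m/\ell=2\pi m'/\ell'$ with integers $m,m'\ge1$. The transfer function of a
box average, $\beta(k\ell)=\sin(k\ell/2)/(k\ell/2)$, vanishes at these points. Any
part of $g$ that is linear in $E_\ell$ therefore drops out.

{\it The quadratic term.} Let $V_\ell$ be the box average of a centered field
with spectrum $S$. The Gaussian part of the covariance of $V_\ell^2$ and
$V_{\ell'}^2$ is twice the square of the covariance of $V_\ell$ and $V_{\ell'}$.
Its transform is
\[
F^V(k)=\frac1\pi\int dk'\,S(k')S(k-k')\,
\beta(k'\ell)\beta(k'\ell')\,\beta((k-k')\ell)\beta((k-k')\ell').
\]
Put $k'=kt$ and use $\sin(\pi m(1-t))=-(-1)^m\sin(\pi mt)$. At the points
considered,
\begin{equation}
(-1)^{m+m'}F^V(k)=\frac{k}{\pi^5(mm')^2}\int S(kt)\,S(k(1-t))\,
\frac{\sin^2(\pi mt)\sin^2(\pi m't)}{t^2(1-t)^2}\,dt\ >0 .
\label{FV}
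\end{equation}

{\it Bursts.} For $q=2$, the nonlinear part of $g$ is $\ell^2V_\ell^2/\mu(\ell)$,
where $V_\ell$ is the box average of $\epsilon-\av\epsilon$. The spectrum is
$S(k)=\nu\av{A^2}|\hat\varphi(k\delta)|^2$. It is bounded by $S_0=\nu\av{A^2}$ and
tends to $S_0$.

The fourth cumulant adds to $F^V$ the term
$\nu\av{A^4}\widehat{h_\ell^2}\,\overline{\widehat{h_{\ell'}^2}}$, where $h_\ell$ is
the box average of one pulse of unit mass. The function $h_\ell^2$ has bounded
total variation and tends in $L^1$ to $\ell^{-2}$ times the indicator of the box.
The extra term is therefore at most $C/k^2$, and it tends to zero at the points
considered.

Insert (\ref{FV}) in (\ref{W}). By dominated convergence,
$W\to(4S_0^2/\pi^4)W_\infty$ with $\alpha=2$, in the norm $\sum_\rho|\cdot|$.

{\it Log-normal cascade.} Write $E_\ell=\ell(1+y)$ and
$(1+y)^q=1+qy+\Theta(y)$. Only $\Theta$ contributes. Let $V_\ell$ now be the box
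average of $G$. By Taylor's formula and the finiteness of all exponential
moments of $G$,
\[
\lambda^{-2}\Theta(y)\to\tfrac12q(q-1)V_\ell^2\qquad(\lambda\to0).
\]
The convergence holds in mean square, together with that of the $x$-derivative,
uniformly for $\ell\in[\ell_-,\ell_+]$. Also $\mu/\ell^q\to1$.

Put $\Lambda=[q(q-1)\lambda^2/2]^2$. The argument leading to (\ref{Fbound}) shows
that $k^2|F/\Lambda-F^V|\to0$ uniformly at the points considered. The spectrum of
$G$ is
\[
S(k)=\int_\eta^T\frac{4\sin^2(ks/2)}{k^2s^2}\,ds ,
\]
which increases to $\pi/|k|$ as $\eta\to0$ and $T\to\infty$. Insert (\ref{FV}) in
(\ref{W}) and use $k^{-2}=\ell\ell'/(4\pi^2mm')$. By monotone convergence,
$W/\Lambda\to\pi^{-4}W_\infty$ with $\alpha=3$. The limit is summable over $\rho$ by
(\ref{Jup}) below, so the convergence holds in norm.

In both models, (\ref{FV}) and (\ref{R}) show that $R(\ell,2^k\ell)>0$ near the
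limit. Thus all $R_k\ge0$ and $R_1>0$, which proves the statement about ladders.

{\it Comparison of the ratios.} For $0<t<1$, let $y_n=1/|(t+n)(t+n-1)|$ and
$U_\alpha=\sum_{n\in\mathbb Z}y_n^\alpha$. Then
\[
J_\alpha(m,m')=\int_0^1\sin^2(\pi mt)\sin^2(\pi m't)\,U_\alpha(t)\,dt .
\]
Partial fractions give
\[
U_1=\frac2{t(1-t)},\qquad U_2=\frac{2\pi^2}{\sin^2\pi t}.
\]

For $\alpha=2$, Fej\'er's identity
$\sin^2(\pi mt)/\sin^2(\pi t)=\sum_{|j|<m}(m-|j|)e^{2\pi ijt}$ gives
$J_2=\pi^2\min(m,m')$, and hence (\ref{burst}).

For $\alpha=3$, we have $U_2^2/U_1\le U_3\le y_0U_2$, by the Cauchy--Schwarz
inequality and because $y_0=1/(t(1-t))$ is the largest term. With
$\sin\pi t\le4t(1-t)$, this becomes
\begin{equation}
\frac{\pi^4}{2\sin^3\pi t}\le U_3(t)\le\frac{8\pi^2}{\sin^3\pi t}.
\end{equation}
The lower bound gives
\[
J_3(2,1)\ge2\pi^4\int_0^1\sin\pi t\,\cos^2\pi t\,dt=\frac{4\pi^3}3 .
\]
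The sum in (\ref{Winf}) for $\rho=2$ is therefore at least $\pi^3/6>5.167$.

For the upper bound, use $\sin^2(\pi m't)\le m'^2\sin^2\pi t$ and
$\sin^2(\pi mt)/\sin\pi t=\sum_{j=1}^m\sin((2j-1)\pi t)$. With
$O_m=\sum_{j=1}^m1/(2j-1)$, we obtain for $m\ge m'$
\begin{equation}
\frac{J_3(m,m')}{(mm')^3}\le\frac{16\pi\,O_m}{m^3m'} .
\label{Jup}
\end{equation}
Since $O_m/m$ decreases, $O_{da}\le dO_a$. Every rational $a/b>1$ other than 2
has $a\ge3$. Its sum in (\ref{Winf}) is therefore at most
\[
\frac{16\pi\zeta(3)\,O_a}{a^3b}\le\frac{16\pi\zeta(3)}{27\,b}\cdot\frac{23}{15}
<\frac{3.432}b .
\]
This is less than $0.665/b$ times the sum for $\rho=2$. For $\alpha=2$, the
corresponding factor is at most $4/(9b)$, which is smaller still.

If $b=1$, then $\rho\ge3$ and $\Gamma(\ln\rho)\le\Gamma(\ln2)$. If $b\ge2$, then
$\Gamma(\ln\rho)\le\Gamma(0)\le\frac52\Gamma(\ln2)$. In both cases
$W_\infty(\rho)\le0.832\,W_\infty(2)$. Since $0.832<5/6$, convergence in norm and
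(\ref{echo}) give (\ref{two}). This proves Result 2.

\section*{Appendix C: Recovery of the ratio of intermittent cascades}

Let eddy $e$ occupy $[x_e,x_e+\ell_e]$ and carry the sign $\xi_e$. The field
$X=\ln\epsilon$ jumps by $\xi_e\sigma_e$ at the left end of this eddy and by
$-\xi_e\sigma_e$ at its right end. Integration by parts in (\ref{Q}) gives
$Q=-\iint\Phi_\omega\,dX(x)\,dX(y)$. Separating pairs of jumps that belong to one
eddy from the other pairs, we find
\begin{equation}
Q=\sum_e\sigma_e^2\,\Phi_\omega(x_e,x_e+\ell_e)
+\sum_{e<e'}\xi_e\xi_{e'}\sigma_e\sigma_{e'}\,I_{ee'} .
\label{Qsplit}
\end{equation}
Here $I_{ee'}$ is a sum of four terms of the form
$\pm w\,\chi(\ln|d+c|)\,|d+c|^{-i\omega}$, with $d=x_{e'}-x_e$ and
$c\in\{0,\ \ell_{e'},\ -\ell_e,\ \ell_{e'}-\ell_e\}$.

The number of eddies that contribute is at most a constant times a Poisson
variable. Hence $|Q|$ is bounded by a random variable that does not depend on
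$\omega$ and has moments of all orders.

Given everything but the signs, the products $\xi_e\xi_{e'}$ are centered and
orthonormal. The two sums in (\ref{Qsplit}) are therefore uncorrelated, and we
treat them in turn.

The first sum adds the contributions of the points of a marked Poisson process.
By Campbell's formula, its variance is
\[
\nu\int dx\,\av{\Big|\sum_e\sigma_e^2\,w_e(x)\,\chi_e\,\ell_e^{-i\omega}\Big|^2}
=\sum_{j\in\mathbb Z}B_j\,\gamma^{-ij\omega},
\]
where the inner sum is over one cascade, and $B_j=B_{-j}$ is given by (\ref{Bj}).

The variance of the second sum is
$\av{\sum_{e<e'}\sigma_e^2\sigma_{e'}^2|I_{ee'}|^2}$. Expand the square. A product
of two terms with equal shifts $c=c'$ does not depend on $\omega$. A product with
$c\ne c'$ depends on $\omega$ only through $e^{-i\omega v}$, where
$v=\ln|(d+c)/(d+c')|$.

Given the two sizes, the offset $d$ has an absolutely continuous distribution.
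This holds by assumption within a cascade, and by the Poisson property for
eddies of different cascades. Since $v$ is a smooth and piecewise strictly
monotone function of $d$, its distribution is absolutely continuous as well. The
mean contribution of these products is thus the Fourier transform of an
integrable function. It tends to zero by the Riemann--Lebesgue lemma. Collecting
the constant terms in $B$ proves Result 3.

For Result 4, write $\tilde B_0=B$ and $\tilde B_j=B_j$ for $j\ne0$. Let
$D(z)=\int_1^2e^{izt}dt$, so that $D(0)=1$ and $|D(z)|\le2/|z|$. By (\ref{PQ}),
\begin{equation}
\sup_v\Big|Z(v)-\sum_j\tilde B_jD\big(\Omega(v-j\ln\gamma)\big)\Big|
\le\Delta\equiv\frac1\Omega\int_\Omega^{2\Omega}|\hat P_Q-P_Q|\,d\omega+o(1),
\end{equation}
where the $o(1)$ term is deterministic and vanishes as $\Omega\to\infty$.

The samples are independent, and the fourth moment of $Q$ is bounded uniformly
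in $\omega$. Hence $\av{|\hat P_Q-P_Q|^2}\le C/N$. By the Cauchy--Schwarz and
Chebyshev inequalities, for $\Omega$ large enough the event
$\Delta<\frac12\min(\theta,B_1-\theta)$ has probability at least $1-C/N$.

On this event, and for $\Omega$ large enough,
\[
|Z(\ln\gamma)|\ge B_1-\frac{2B_*}{\Omega\ln\gamma}-\Delta\ge\theta ,
\]
so that $\hat\gamma\le\gamma$. Suppose also that $\Omega v_0\ge4B_*/\theta$. Every
$v$ with $v_0\le v\le\ln\gamma-4B_*/(\theta\Omega)$ then lies at a distance of at
least $4B_*/(\theta\Omega)$ from all multiples of $\ln\gamma$. At such a point
$|Z(v)|\le\theta/2+\Delta<\theta$. This proves the error bound.

If every cascade has a single eddy, only the term $j=0$ remains. On the event
$\Delta<\theta/2$, and for $\Omega v_0\ge4B/\theta$, we then have
$|Z(v)|\le2B/(\Omega v_0)+\Delta<\theta$ for all $v\ge v_0$. This proves Result 4.

\end{document}
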